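\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\V{{\mathbb V\rm ar\,}}
\newcommand{\F}{\overline F}
\newcommand{\hv}{\widehat v}
\newcommand{\ov}{\overline v}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Asymptotics of Ruin Probabilities\\
for Risk Processes with Near-Critical Premium Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a renewal risk process whose premium rate depends on the
reserve $x$ and tends to the critical value as $x$ grows.
Denisov, Gotthardt, Korshunov and Wachtel determined its ruin probability
up to constant factors. We find the exact asymptotics.
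If the premium rate exceeds the critical one by $\theta/x$, then one formula
covers all distributions of claims and inter-claim times with finite variances,
with no further moment, non-lattice or tail regularity assumption,
while an infinite variance makes ruin certain.
For the excess $\theta/x^\alpha$, $0<\alpha<1$, we give a necessary and
sufficient condition for Weibull-type asymptotics and treat heavy-tailed claims.
For light-tailed claims we allow an arbitrary monotone rate of convergence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let claims of sizes $\xi_1,\xi_2,\ldots$ reach an insurance company at the epochs
$T_n=\tau_1+\ldots+\tau_n$ of a renewal process $N(t)$.
All the $\xi_n$ and $\tau_n$ are independent, and they are distributed as
non-negative random variables $\xi$ and $\tau$ with finite positive means.
When the reserve equals $y$, premiums come in at rate $v(y)$, where $v\ge0$
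is bounded and measurable. The reserve thus solves the equation
\begin{eqnarray*}
R(t) &=& x+\int_0^t v(R(s))ds-\sum_{j=1}^{N(t)}\xi_j,
\end{eqnarray*}
and, in terms of the Markov chain $R_n:=R(T_n)$, the probability of ruin is
\begin{eqnarray*}
\psi(x) &:=& \P_x\{R_n<0\mbox{ for some }n\ge0\}.
\end{eqnarray*}
We write $\F(y):=\P\{\xi>y\}$ and
$$
v_c:=\E\xi/\E\tau,\qquad X:=\xi-v_c\tau,\qquad b:=\E X^2=\V\xi+v_c^2\V\tau.
$$

For a constant rate $v>v_c$ there are two classical answers, see \cite{AA}.
Light-tailed claims lead to the Cram\'er--Lundberg approximation
$\psi(x)\sim Ce^{-\beta x}$, where the adjustment coefficient $\beta>0$
solves $\E e^{\beta(\xi-v\tau)}=1$. Claims with subexponential integrated tail
lead to the formula of Embrechts and Veraverbeke \cite{EV},
\begin{eqnarray}\label{eq:EV}
\psi(x) &\sim& \frac{1}{(v-v_c)\E\tau}\int_x^\infty\F(y)dy.
\end{eqnarray}
Our aim is to find their counterparts in the near-critical case
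\begin{eqnarray}\label{eq:crit}
v(y) &\to& v_c\quad\mbox{as }y\to\infty.
\end{eqnarray}

If $\tau$ and $\xi$ are exponential with parameters $\lambda$ and $\mu$,
and ruin is not certain, then
\begin{eqnarray}\label{eq:exp}
\psi(x) &=& C\int_x^\infty\frac{1}{v(y)}
\exp\Bigl\{-\int_0^y\Bigl(\mu-\frac{\lambda}{v(z)}\Bigr)dz\Bigr\}dy,
\end{eqnarray}
see \cite[Chapter VIII]{AA}. Albrecher et al.\ \cite{A_all} treat
distributions with rational Laplace transforms by analytical methods.
General distributions were studied by Denisov, Gotthardt, Korshunov and
Wachtel \cite{DGKW}, and that paper is our starting point; see also the
monograph \cite{DKWbook}. They assume that $|v(z)-v_c-\theta/z|$ has a
decreasing integrable majorant and that
\begin{eqnarray}\label{eq:rho}
\rho &:=& 2\theta\E\tau/b-1\ >\ 0.
\end{eqnarray}
Their main theorem states that
\begin{eqnarray}\label{eq:DGKW}
\frac{c_1}{(1+x)^\rho}\ \le\ \psi(x)\ \le\ \frac{c_2}{(1+x)^\rho}
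\quad\mbox{if }\E\tau^2\log(1+\tau)<\infty\mbox{ and }\E\xi^{\rho+2}<\infty.
\end{eqnarray}
They also prove two-sided bounds of order $x^2\F(x)$ for heavier regularly
varying claims, and two-sided Weibull-type bounds for the excess
$\theta/z^\alpha$, $\alpha\in(0,1)$.

We replace all three pairs of bounds by asymptotic equivalences, under weaker
conditions. All of them are instances of the relation
\begin{eqnarray}\label{eq:intro}
\psi(x) &\sim& C\int_x^\infty e^{-Q(y)}\Bigl(1+\int_0^y e^{Q(z)}\F(z)dz\Bigr)dy,
\end{eqnarray}
where $Q'(y)$ is an adjustment coefficient for the premium rate at level $y$.
If the inner integral is unbounded, then $C=2/b$. Otherwise $C$ depends on the
whole function $v$, as it does in \eqref{eq:exp}, and we do not have a closed
form for it. The main consequences are as follows.
\begin{itemize}
\item For the excess $\theta/z$, relation \eqref{eq:intro} holds for
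{\it all} distributions of $\xi$ and $\tau$ with $\rho>0$
(Theorem \ref{thm:main}). In particular, $x^\rho\psi(x)$ has a finite positive
limit under the conditions of \eqref{eq:DGKW}, and the limit is $0$ or $\infty$
if exactly one of them fails. The cases $\rho\le0$ and $b=\infty$ are settled by
Proposition \ref{prop:1x} and Theorem \ref{thm:infinite}.
\item For a regularly varying excess of index $-\alpha$, the Weibull-type
asymptotics holds if and only if $\int^\infty e^{Q(z)}\F(z)dz<\infty$
(Theorem \ref{thm:alpha}). Regularly varying, lognormal and Weibull claims
that violate this condition are covered by Theorem \ref{thm:heavy}.
\item For light-tailed claims and any $v\downarrow v_c$ we obtain an integral test
for certain ruin and an asymptotic version of \eqref{eq:exp}
(Corollary \ref{cor:cramer}).
\end{itemize}

Let us describe other related work. Under \eqref{eq:crit} the chain $\{R_n\}$
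has asymptotically zero drift. For such chains on ${\mathbb Z}^+$ with bounded
jumps, Lo, Menshikov and Wade \cite{LMW} proved regular variation of the return
probability. Kosygina and Zerner \cite{KZ} found its exact power asymptotics for
certain branching processes with migration. Denisov, Korshunov and Wachtel
\cite{DKW2013,DKWbook} derived exact power and Weibull-type tails of invariant
distributions by a change of measure. Since $\psi$ is the stationary tail of a dual
chain, see Siegmund \cite{Sieg} and Asmussen and Schock Petersen \cite{ASP},
their theorems suggest another route to the existence of the limit in
\eqref{eq:DGKW}. They rest on moment conditions that make large jumps negligible,
and we do not use them. Local adjustment coefficients are due to Asmussen and
Nielsen \cite{AN}. For exact asymptotics away from criticality see
Kartashov and Stroev \cite{KS} and \cite{DKWZ}.

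The function $\int_x^\infty e^{-Q(y)}dy$ serves in \cite{DGKW} as a Lyapunov
function, and a constant factor is lost when the corresponding sub- and
supermartingales are stopped. We take the dual point of view and work with the
measure $-d\psi$. It satisfies a level crossing equation of the kind known in
storage theory \cite{HR}. Integrating this equation against $e^{Q}$, we obtain
a non-negative functional of the level which is almost conserved, except for the
input from large claims. The analysis of this functional is elementary, in the
spirit of Levinson's theorem \cite{Lev} on differential equations whose coefficients
are monotone up to an integrable term. Sections \ref{sec:crossing} and
\ref{sec:general} contain this argument, and Sections
\ref{sec:1x}--\ref{sec:heavy} apply it. From the theory of regular variation we
only need Karamata's theorem and the elementary facts in \cite[Chapter 1]{BGT}.

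\section{Monotonicity and the level crossing equation}
\label{sec:crossing}

The following assumptions are in force throughout. The relation \eqref{eq:crit}
holds and $b>0$. For every $x\ge0$ the equation
$$
V_x(t)\ =\ x+\int_0^t v(V_x(s))ds
$$
has a unique solution, so that the process is well defined and
$R_{n+1}=V_{R_n}(\tau_{n+1})-\xi_{n+1}$ until ruin. Finally, as in \cite{DGKW},
\begin{eqnarray}\label{eq:pos}
\psi(x) &>& 0\quad\mbox{for all }x,
\end{eqnarray}
which is automatic for unbounded claims. We put $\ov:=1+\sup v$.
The letter $C$ denotes finite positive constants which may change from line to line.

For an integer $N$, let $\psi_N(x)$ be the probability that $\{R_n,n\ge0\}$
enters $(-\infty,0)$ before $(N,\infty)$. Thus $\psi=\psi_N=1$ on $(-\infty,0)$,
$\psi_N=0$ on $(N,\infty)$, and $\psi_N\uparrow\psi$ as $N\to\infty$.

\begin{lemma}\label{l:mon}
The functions $\psi$ and $\psi_N$ are non-increasing.
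Either $\psi\equiv1$ or $\psi(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By uniqueness, two solutions which meet coincide afterwards, so $V_x(t)$ is
non-decreasing in $x$. Hence two chains driven by the same $(\tau_n,\xi_n)$
stay ordered until the lower one is ruined. This gives the first statement.
The conditional probability of ruin given $R_0,\ldots,R_n$ is at least $\inf\psi$
and converges a.s.\ to the indicator of ruin. So $\inf\psi>0$ implies $\psi\equiv1$.
\end{proof}

Since $\P\{X>0\}>0$, we can fix $c_0>v_c$ and $h>0$ such that $1/h$ is an integer and
$p_0:=\P\{\xi-c_0\tau>2h\}>0$. We then fix an integer $a\ge1$ such that
$v_c/2\le v\le c_0$ on $[a,\infty)$. For $x\ge a$,
\begin{eqnarray}\label{eq:flow}
\int_x^{V_x(t)}\frac{dz}{v(z)} &=& t,
\end{eqnarray}
so $V_x(t)$ is strictly increasing in $x\ge a$. For $x\ge a$ and $y\ge0$ define
\begin{eqnarray*}
K(x,y) &:=& \P\{V_x(\tau)-\xi<y\}-\I\{x<y\}.
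\end{eqnarray*}
The inequalities $x\le V_x(\tau)\le x+\min(\ov,c_0)\tau$ yield
\begin{eqnarray}
0\ \le\ K(x,y) &\le& \F(x-y)\quad\mbox{if }x\ge y,\label{K1}\\
0\ \le\ -K(x,y) &\le& \P\{\ov\tau\ge y-x\}\quad\mbox{if }x<y,\label{K2}\\
K(x,y) &\ge& p_0\quad\mbox{if }0\le x-y\le 2h.\label{K3}
\end{eqnarray}
By \eqref{eq:crit}, for every $t$ which is not an atom of $X$,
\begin{eqnarray}\label{K4}
K(y+t,y) &\to& \P\{X>t\}-\I\{t<0\}\quad\mbox{as }y\to\infty.
\end{eqnarray}

Let $\varphi$ stand either for $\psi_N$ with $N>a$ or, if $\psi\not\equiv1$,
for $\psi$; in the latter case we put $N=\infty$. By Lemma \ref{l:mon} there is
a probability measure $\pi$ on $[0,\infty)$ such that
\begin{eqnarray}\label{eq:pi}
\pi(x,\infty)\ \le\ \varphi(x) &\le& \pi[x,\infty)\quad\mbox{for all }x\in\R.
\end{eqnarray}

\begin{lemma}\label{l:cross}
For almost all $x\in(a,N)$ we have $\int K(x,y)\pi(dy)=0$.
\end{lemma}

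\begin{proof}
By the Markov property, $\varphi(x)=\E\varphi(V_x(\tau)-\xi)$ for $x\in(a,N)$.
Given $(\tau,\xi)$, the point $V_x(\tau)-\xi$ is an atom of $\pi$ for at most
countably many $x\ge a$. Therefore, by Fubini's theorem and \eqref{eq:pi},
$\pi(x,\infty)=\E\pi(V_x(\tau)-\xi,\infty)$ for almost all $x\in(a,N)$.
This is the required equality.
\end{proof}

\section{General rate of convergence to the critical premium rate}
\label{sec:general}

In this section $b<\infty$, and $v$ is monotone up to an integrable term:
there is a non-increasing function $\hv:\R\to(v_c,\infty)$ such that
\begin{eqnarray}\label{eq:V}
\hv(x)\to v_c\ \mbox{ as }x\to\infty &\mbox{and}&
\int_0^\infty|v(x)-\hv(x)|dx<\infty.
\end{eqnarray}

We need an adjustment coefficient which also exists for heavy-tailed claims,
so we truncate the exponent at a level $L$. One may always take $L=1$ and $\beta_0=1$.
If $\E e^{2\beta_0\xi}<\infty$ for some $\beta_0>0$, one may instead take
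$L=\infty$ and this $\beta_0$. In both cases the function
$\Omega(t):=e^{\min(\beta_0t^+,L)}$ satisfies
\begin{eqnarray}\label{eq:mom}
\E(1+\xi+\tau)^2\Omega(\xi) &<& \infty.
\end{eqnarray}
For $0\le\beta\le\beta_0$ and $c\ge v_c$ put
\begin{eqnarray*}
\Phi(\beta,c) &:=& \E\int_0^{\xi-c\tau}e^{\min(\beta t,L)}dt.
\end{eqnarray*}
This function is continuous, strictly increasing in $\beta$ and decreasing in $c$,
and $\Phi(0,c)=-(c-v_c)\E\tau$. Hence there is a $c_*\in(v_c,\ov]$ such that,
for $c\in(v_c,c_*]$, the equation $\Phi(\beta,c)=0$ has a unique root
$\beta(c)\in(0,\beta_0)$, and $\beta(c)\downarrow0$ as $c\downarrow v_c$.
For $L=\infty$ this is Lundberg's equation $\E e^{\beta(\xi-c\tau)}=1$.
As $|e^{\min(\beta t,L)}-1|\le\beta|t|\Omega(t)$, dominated convergence gives
\begin{eqnarray}\label{eq:beta}
\frac{(c-v_c)\E\tau}{\beta(c)}
\ =\ \E\int_0^{\xi-c\tau}\frac{e^{\min(\beta(c)t,L)}-1}{\beta(c)}dt
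&\to& \frac b2\quad\mbox{as }c\downarrow v_c.
\end{eqnarray}

Replacing $\hv$ by $\min(\hv,c_*)$ does not affect \eqref{eq:V}, so we assume
that $\hv\le c_*$. Define
$$
q(x):=\beta(\hv(x)),\qquad Q(x):=\int_0^xq(y)dy,\qquad x\in\R.
$$
Then $0<q\le\beta_0$, $q(x)\downarrow0$ and $Q$ is concave. For $x\ge0$ let
$$
H(x):=1+\int_0^xe^{Q(y)}\F(y)dy,\qquad
\Psi(x):=\int_x^\infty e^{-Q(y)}H(y)dy.
$$
With $U(x):=\int_x^\infty e^{-Q(y)}dy$, Fubini's theorem gives
\begin{eqnarray}\label{eq:Psi}
\Psi(x) &=& U(x)H(x)+\int_x^\infty U(y)e^{Q(y)}\F(y)dy.
\end{eqnarray}
The part of the claims which is lost in the truncation is measured by
\begin{eqnarray*}
\Gamma(y,z) &:=& \int_0^{(z-y)^+}\bigl(e^{Q(y+u)-Q(y)}-e^L\bigr)^+\F(u)du,
\quad y,z\ge0.
\end{eqnarray*}
By concavity of $Q$, this function is non-increasing in $y$ and does not exceed
$H(z)$. The following condition will ensure that two large claims
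do not cooperate in causing ruin:
\begin{eqnarray}\label{eq:S}
\sigma(A)\ :=\ \sup_{z\ge0}\frac{1}{H(z)}\int_A^\infty H(y)\Gamma(y,z)dy
&\to& 0\quad\mbox{as }A\to\infty.
\end{eqnarray}

\begin{theorem}\label{thm:general}
Assume \eqref{eq:V} and $b<\infty$.
\begin{itemize}
\item[(i)] If $\Psi(0)=\infty$, then $\psi\equiv1$.
\item[(ii)] If $\Psi(0)<\infty$ and $H(\infty)=\infty$, then
$\liminf_{x\to\infty}\psi(x)/\Psi(x)\ge2/b$.
\item[(iii)] If $\Psi(0)<\infty$ and \eqref{eq:S} holds, then
$\psi(x)\sim C\Psi(x)$ as $x\to\infty$, for some $C\in(0,\infty)$.
If in addition $H(\infty)=\infty$, then $C=2/b$.
\end{itemize}
\end{theorem}

For $L=\infty$ we have $\Gamma\equiv0$, and $H$ is bounded because
$Q(y)\le\beta_0y$. This gives at once the following extension of \eqref{eq:exp}.

\begin{corollary}\label{cor:cramer}
Assume \eqref{eq:V}, $\E\tau^2<\infty$ and $\E e^{s\xi}<\infty$ for some $s>0$.
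Let $\beta(c)$ be the positive root of $\E e^{\beta(\xi-c\tau)}=1$. Then
\begin{eqnarray*}
\psi(x) &\sim& C\int_x^\infty\exp\Bigl\{-\int_0^y\beta(\hv(z))dz\Bigr\}dy
\quad\mbox{as }x\to\infty
\end{eqnarray*}
if the integral converges, and $\psi\equiv1$ if it diverges.
\end{corollary}

The proof of Theorem \ref{thm:general} is divided into four lemmas. Put
$$
\omega(x,y):=e^{\min(Q(x)-Q(y),L)}\le\Omega(x-y),\qquad
\varepsilon(y):=\int_a^\infty\omega(x,y)K(x,y)dx,
$$
and
\begin{eqnarray*}
\chi(s) &:=& \int_s^\infty\bigl(\Omega(t)\F(t)+\P\{\ov\tau\ge t\}\bigr)dt,\quad s\ge0.
\end{eqnarray*}
By \eqref{eq:mom}, the non-increasing function $\chi$ is bounded and integrable.
The first lemma shows that our choice of $q$ makes $\varepsilon$ finite in the norm
$$
\|f\|\ :=\ \sum_{n=0}^\infty\ \sup_{n\le y\le n+1}|f(y)|.
$$

\begin{lemma}\label{l:eps}
We have $\|\varepsilon\|<\infty$.
\end{lemma}

\begin{proof}
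By \eqref{K1} and \eqref{K2}, $|\varepsilon|\le\chi(0)$, so only $y\ge a$ matters.
Let $v^*=v$ on $[a,\infty)$ and $v^*=\hv$ on $(-\infty,a)$, so that
$v_c/2\le v^*\le\ov$. Define a random variable $D_y\in[0,\ov\tau]$ by
$$
\int_{y+\xi-D_y}^{y+\xi}\frac{dz}{v^*(z)}\ =\ \tau.
$$
By \eqref{eq:flow}, for $x\ge a$ the inequality $V_x(\tau)-\xi<y$ is equivalent to
$x<y+\xi-D_y$. Hence, for $y\ge a$,
$$
\varepsilon(y)\ =\ \E\int_0^{\max(\xi-D_y,\,a-y)}\omega(y+t,y)dt.
$$
We pass from this expression to $\Phi(q(y),\hv(y))=0$ in three steps, and check
that each error has finite norm.

First, replace the upper limit by $\xi-D_y$. As $\omega(y+t,y)\le1$ for $t\le0$,
the error is at most $\E(\ov\tau+a-y)^+$. This function of $y$ is monotone, and it is
integrable since $\E\tau^2<\infty$.

Second, replace $D_y$ by $\hv(y)\tau$. The error is at most
$\E\,\Omega(\xi)|D_y-\hv(y)\tau|$, and
\begin{eqnarray*}
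|D_y-\hv(y)\tau| &=&
\biggl|\int_{y+\xi-D_y}^{y+\xi}\frac{v^*(z)-\hv(y)}{v^*(z)}dz\biggr|\\
&\le& \frac{2}{v_c}\int_{y-\ov\tau}^{y+\xi}|v^*(z)-\hv(z)|dz
+\frac{2\ov\tau}{v_c}\bigl(\hv(y-\ov\tau)-\hv(y+\xi)\bigr).
\end{eqnarray*}
Both $\hv$ and the primitive of $|v^*-\hv|$ are bounded and monotone.
By Lemma \ref{l:tele}, the norm of the right hand side does not exceed
$C(1+\xi+\tau)^2$, and \eqref{eq:mom} applies.

Third, replace $\omega(y+t,y)$ by $f_t(y):=e^{\min(q(y)t,L)}$.
The number $Q(y+t)-Q(y)$ lies between $q(y)t$ and $q(y+t)t$, so
$$
|\omega(y+t,y)-f_t(y)|\ \le\ |f_t(y+t)-f_t(y)|.
$$
The function $f_t$ is monotone with values in $[0,\Omega(t)]$.
By Lemma \ref{l:tele}, the norm of the error is at most
$\E\int_{-\ov\tau}^\xi(|t|+2)\Omega(t)dt$, which is finite by \eqref{eq:mom}.
\end{proof}

For integer $A$ we write
$\delta(A):=\sum_{n\ge A}\sup_{[n,n+1]}|\varepsilon|$, so that $\delta(A)\to0$.

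We now introduce the functional mentioned in the introduction.
Let $\varphi$, $N$ and $\pi$ be as in \eqref{eq:pi}, and put
$$
\nu(dy):=e^{Q(y)}\pi(dy),\qquad M(z):=\sup_{y\le z}\nu[y-1,y]\ \le\ e^{Q(z)}.
$$
For $z\ge a$ define
$$
J(z):=\int k(z,y)\nu(dy),\qquad
k(z,y):=\left\{\begin{array}{ll}
\int_z^\infty\omega(x,y)K(x,y)dx&\mbox{if }y\le z,\\[2mm]
-\int_a^z\omega(x,y)K(x,y)dx&\mbox{if }y>z,
\end{array}\right.
$$
and
$$
B(z):=\int g(y,z)\pi(dy),\qquad
g(y,z):=\int_a^z\bigl(e^{Q(x)}-e^{L+Q(y)}\bigr)^+K(x,y)dx.
$$
By \eqref{K1} and \eqref{K2}, $k\ge0$. The last integrand vanishes unless $x>y$.
Hence $B$ is non-decreasing and
\begin{eqnarray}\label{eq:g}
0\ \le\ g(y,z) &\le& e^{Q(y)}\Gamma(y,z)\ \le\ e^{Q(y)}H(z).
\end{eqnarray}

\begin{lemma}\label{l:flux}
For all finite $z\in[a,N]$,
\begin{eqnarray}
J(z) &=& \int_{[0,z]}\varepsilon(y)\nu(dy)+B(z),\label{eq:flux}\\
J(z) &\ge& p_0h\,\nu[z-h,z],\label{eq:Jlow}\\
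M(z) &\le& C(1+B(z)).\label{eq:MB}
\end{eqnarray}
If \eqref{eq:S} holds, then also, for all integer $A\ge1$,
\begin{eqnarray}\label{eq:MH}
M(z)\le CH(z) &\mbox{and}&
\int_{(A,\infty)}g(y,z)\pi(dy)\le C\sigma(A-1)H(z).
\end{eqnarray}
The constants do not depend on $z$, $A$ and $N$.
\end{lemma}

\begin{proof}
Multiply the equation of Lemma \ref{l:cross} by $e^{Q(x)}$ and integrate over
$(a,z)$. Since
$$
e^{Q(x)}\ =\ e^{Q(y)}\omega(x,y)+\bigl(e^{Q(x)}-e^{L+Q(y)}\bigr)^+,
$$
and all integrands are bounded, we get
$$
0\ =\ \int\nu(dy)\int_a^z\omega(x,y)K(x,y)dx+B(z).
$$
The inner integral equals $\varepsilon(y)\I\{y\le z\}-k(z,y)$, which proves
\eqref{eq:flux}. If $z-h\le y\le z\le x\le z+h$, then $\omega(x,y)\ge1$ and
\eqref{K3} applies. This gives \eqref{eq:Jlow}.

Cover a unit interval by $1/h$ intervals of length $h$. Those with right end below
$a$ have $\nu$-measure at most $e^{Q(a)}$. To the others we apply \eqref{eq:Jlow}
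and \eqref{eq:flux}, and obtain
$$
M(z)\ \le\ C\bigl(1+\|\varepsilon\|e^{Q(A)}+\delta(A)M(z)+B(z)\bigr).
$$
Choosing $A$ with $C\delta(A)\le1/2$, we arrive at \eqref{eq:MB}.

Now assume \eqref{eq:S} and put $m(z):=\sup_{0\le y\le z}M(y)/H(y)<\infty$.
Note that $H(y+2)\le H(2)+e^{2\beta_0}H(y)\le CH(y)$. As $\Gamma(y,z)$ is
non-increasing in $y$ and vanishes for $y\ge z$, it follows from \eqref{eq:g} that
\begin{eqnarray}\label{eq:tail}
\int_{(A,\infty)}g(y,z)\pi(dy) &\le& m(z)\sum_{n\ge A}\Gamma(n,z)H(n+1)\nonumber\\
&\le& Cm(z)\int_{A-1}^\infty\Gamma(y,z)H(y)dy\nonumber\\
&\le& Cm(z)\sigma(A-1)H(z).
\end{eqnarray}
The integral over $[0,A]$ is at most $e^{Q(A)}H(z)$, again by \eqref{eq:g}.
We substitute these bounds into \eqref{eq:MB} at every point of $[a,z]$, and use
$M\le e^{Q(a)}$ on $[0,a]$. This yields
$$
m(z)\ \le\ C\bigl(1+e^{Q(A)}+\sigma(A-1)m(z)\bigr).
$$
Taking $A$ large we see that $m(z)\le C$. Together with \eqref{eq:tail}
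this proves \eqref{eq:MH}.
\end{proof}

In the next two lemmas $\psi\not\equiv1$ and $\varphi=\psi$.

\begin{lemma}\label{l:J}
There is a positive non-decreasing function $J_0$ on $[a,\infty)$ such that
$J(z)\sim J_0(z)$ as $z\to\infty$ and $M\le CJ_0$.
If $H(\infty)=\infty$, then $\liminf J(z)/H(z)\ge1$.
If \eqref{eq:S} holds, then $J(z)/H(z)$ has a finite positive limit,
which equals $1$ in the case $H(\infty)=\infty$.
\end{lemma}

\begin{proof}
Suppose that $B(\infty)=\infty$. By \eqref{eq:flux} and \eqref{eq:MB}, for every $A$,
$$
|J(z)-B(z)|\ \le\ \|\varepsilon\|e^{Q(A)}+C\delta(A)(1+B(z)).
$$
Hence $J\sim B$, and we take $J_0=1+B$.

Suppose that $B(\infty)<\infty$. Then $M$ is bounded, so $\varepsilon$ is
$\nu$-integrable and $J(z)$ tends to a finite limit $J(\infty)\ge0$.
We take $J_0\equiv J(\infty)$ and have to show that this number is positive.
If it is zero, then \eqref{eq:flux} and the monotonicity of $B$ give
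$$
J(z)\ =\ J(z)-J(\infty)\ \le\ \int_{(z,\infty)}|\varepsilon(y)|\nu(dy).
$$
By \eqref{eq:Jlow}, the finite numbers $s_A:=\sup_{n\ge A}\nu(n,n+1]$ then satisfy
$$
s_A\ \le\ C\sup_{z>A}J(z)\ \le\ C\delta(A)s_A,\quad A\ge a.
$$
So $s_A=0$ for large $A$. This means that $\pi$ has bounded support,
which contradicts \eqref{eq:pos}. The first statement is proved.

Let $H(\infty)=\infty$; then necessarily $L=1$ and $Q(\infty)=\infty$.
We claim that, for every fixed $y$,
\begin{eqnarray}\label{eq:gH}
g(y,z) &\sim& H(z)\quad\mbox{as }z\to\infty.
\end{eqnarray}
Indeed, $Q(u+y)-Q(u)\to0$ as $u\to\infty$, so
$$
g(y,z)\ \le\ \int_0^ze^{Q(u+y)}\F(u)du\ \sim\ H(z).
$$
On the other hand, $K(x,y)\ge\P\{\ov\tau\le r\}\F(x+r)$ for $x\ge\max(a,y)$ and any
$r>0$, while $(e^{Q(x)}-e^{1+Q(y)})^+\sim e^{Q(x+r)}$ as $x\to\infty$. Therefore
$$
g(y,z)\ \ge\ (\P\{\ov\tau\le r\}+o(1))H(z+r).
$$
Since $H(z+r)\ge H(z)$ and $r$ is arbitrary, \eqref{eq:gH} follows.
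By Fatou's lemma, $\liminf B/H\ge1$. In particular $B(\infty)=\infty$ and $J\sim B$,
which gives the second statement.

Finally, assume \eqref{eq:S}. If $H(\infty)=\infty$, we use \eqref{eq:gH},
\eqref{eq:g} and dominated convergence on $[0,A]$, and \eqref{eq:MH} on $(A,\infty)$.
Letting $A\to\infty$ we get $J\sim B\sim H$.
If $H(\infty)<\infty$, then $B$ is bounded by \eqref{eq:g} and \eqref{eq:MH},
so $J/H\to J(\infty)/H(\infty)\in(0,\infty)$.
\end{proof}

The functional $J$ is a local average of $\nu$. The next lemma recovers $\psi$ from it
by integration; this is why no non-lattice condition is needed.

\begin{lemma}\label{l:psi}
The function $e^{-Q}J$ is integrable at infinity and
\begin{eqnarray*}
\psi(x) &\sim& \frac2b\int_x^\infty e^{-Q(z)}J(z)dz\quad\mbox{as }x\to\infty.
\end{eqnarray*}
\end{lemma}

\begin{proof}
Put $\kappa(z,y):=e^{Q(y)-Q(z)}k(z,y)$, so that
$e^{-Q(z)}J(z)=\int\kappa(z,y)\pi(dy)$. For $y>z$ we have
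$\kappa(z,y)=\int_a^ze^{Q(x)-Q(z)}|K(x,y)|dx$. Thus \eqref{K1} and \eqref{K2} give
\begin{eqnarray}\label{eq:kappa}
0\ \le\ \kappa(z,y) &\le& \chi(|z-y|)\min\bigl(1,e^{Q(y)-Q(z)}\bigr).
\end{eqnarray}
By \eqref{K4} and dominated convergence, $\kappa(y+s,y)$ tends, as $y\to\infty$,
to $\E(X-s)^+$ if $s\ge0$ and to $\E(s-X)^+$ if $s<0$.
The integral of this limit over $s\in\R$ is $\E X^2/2$. Hence
$$
\int_a^\infty\kappa(z,y)dz\ \to\ b/2\quad\mbox{as }y\to\infty,
$$
and the left hand side is bounded in $y$. It follows that $e^{-Q}J$ is integrable and
\begin{eqnarray}\label{eq:dec}
\int_x^\infty e^{-Q(z)}J(z)dz &=& (b/2+o(1))\pi(x,\infty)-E_1(x)+E_2(x),
\end{eqnarray}
where
$$
E_1(x):=\int_{(x,\infty)}\pi(dy)\int_a^x\kappa(z,y)dz,\qquad
E_2(x):=\int_{[0,x]}\pi(dy)\int_x^\infty\kappa(z,y)dz.
$$

Let $f:=e^{-Q}J_0$ and $G(x):=\int_x^\infty f(z)dz$. The left hand side of
\eqref{eq:dec} is equivalent to $G(x)$. Since $J_0$ is non-decreasing,
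$f(y+t)\ge e^{-q(y)t}f(y)$ for $t\ge0$. Consequently,
\begin{eqnarray}\label{eq:f}
f(y)\le q(y)G(y) &\mbox{and}& f(y)\le C\int_y^{y+1}f(z)dz.
\end{eqnarray}
The inequality $M\le CJ_0$ implies $\pi[y-1,y]\le Cf(y)$.
The function $\chi_1(s):=\sum_{j\ge0}\chi(s+j)$ is finite, decreases to zero and
dominates $\int_s^\infty\chi(t)dt$. By \eqref{eq:kappa},
\begin{eqnarray*}
E_1(x) &\le& \int_{(x,\infty)}\chi_1(y-x)\pi(dy)
\ \le\ C\sum_{j\ge0}\chi_1(j)f(x+j+1),\\
E_2(x) &\le& \int_x^\infty e^{-Q(z)}\int_{[0,x]}\chi(z-y)\nu(dy)\,dz
\ \le\ C\int_x^\infty f(z)\chi_1(z-x)dz.
\end{eqnarray*}
Applying \eqref{eq:f} we obtain, for every $r>2$,
\begin{eqnarray*}
E_1(x)+E_2(x) &\le& C\int_0^\infty f(x+s)\chi_1((s-2)^+)ds\\
&\le& C\bigl(r\chi_1(0)q(x)+\chi_1(r-2)\bigr)G(x).
\end{eqnarray*}
Thus $E_1+E_2=o(G)$, and $\pi(x,\infty)\sim2G(x)/b$ by \eqref{eq:dec}.
As $\pi\{x\}\le Cf(x)=o(G(x))$, the result follows from \eqref{eq:pi}.
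\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\psi\not\equiv1$, then $\liminf J/H>0$ by Lemma \ref{l:J}, whether $H$ is bounded
or not. So $\Psi(0)<\infty$ by Lemma \ref{l:psi}, which proves (i).
Statement (ii) is trivial if $\psi\equiv1$, and otherwise follows from the same
two lemmas. These lemmas also give (iii) once we know that $\psi\not\equiv1$.
To see this, apply \eqref{eq:MH} with $\varphi=\psi_N$, for which $\pi$ is
concentrated on $[0,N]$. For $x\ge a$,
$$
\psi_N(x)\ \le\ \sum_{x\le n\le N}\pi[n-1,n]
\ \le\ C\sum_{n\ge x}e^{-Q(n-1)}H(n)\ \le\ C\Psi(x),
$$
with $C$ independent of $N$. Hence $\psi(x)\le C\Psi(x)\to0$.
\end{proof}

In the rest of the paper $L=1$.

\section{Premium rate exceeding the critical one by $\theta/x$}
\label{sec:1x}

Assume that
\begin{eqnarray}\label{eq:1x}
\int_1^\infty\Bigl|v(z)-v_c-\frac\theta z\Bigr|dz &<& \infty,
\end{eqnarray}
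which is weaker than the assumption on $v$ behind \eqref{eq:DGKW}.
With $\rho=2\theta\E\tau/b-1$, define for $x\ge1$
$$
b(x):=\E\min(X^2,x^2),\qquad
\ell(x):=\exp\Bigl\{(\rho+1)\int_1^x\Bigl(\frac{b}{b(y)}-1\Bigr)\frac{dy}{y}\Bigr\}.
$$
The function $\ell$ is non-decreasing and slowly varying, because $b(y)\uparrow b$.
Since $b-b(y)=\E(X^2-y^2)^+$, it is bounded if and only if $\E X^2\log(1+|X|)<\infty$,
that is, if and only if both $\E\xi^2\log(1+\xi)$ and $\E\tau^2\log(1+\tau)$ are finite.
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:1x}, $b<\infty$ and \eqref{eq:rho}.
\begin{itemize}
\item[(i)] If $\int_1^\infty y^{\rho+1}\ell(y)\F(y)dy<\infty$, then,
for some $C\in(0,\infty)$,
\begin{eqnarray*}
\psi(x) &\sim& \frac{C}{x^\rho\ell(x)}\quad\mbox{as }x\to\infty.
\end{eqnarray*}
\item[(ii)] If this integral diverges, then, as $x\to\infty$,
\begin{eqnarray}\label{eq:main}
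\psi(x) &\sim& \frac{2}{b\rho}\biggl(\frac{1}{x^\rho\ell(x)}
\int_1^xy^{\rho+1}\ell(y)\F(y)dy+\int_x^\infty y\F(y)dy\biggr).
\end{eqnarray}
\end{itemize}
\end{theorem}

Unlike \eqref{eq:EV}, the relation \eqref{eq:main} requires no regularity of the tail:
the distribution of $\xi$ need not even be long-tailed.
The theorem also shows what each moment condition in \eqref{eq:DGKW} is responsible for.

\begin{corollary}\label{cor:main}
Under the conditions of Theorem \ref{thm:main}, as $x\to\infty$,
$$
x^\rho\psi(x)\ \to\ \left\{\begin{array}{ll}
C\in(0,\infty)&\mbox{if }\E\tau^2\log(1+\tau)<\infty\mbox{ and }\E\xi^{\rho+2}<\infty,\\
0&\mbox{if }\E\tau^2\log(1+\tau)=\infty\mbox{ and }\E\xi^{\rho+2}<\infty,\\
\infty&\mbox{if }\E\tau^2\log(1+\tau)<\infty\mbox{ and }\E\xi^{\rho+2}=\infty.
\end{array}\right.
$$
\end{corollary}

We deduce Theorem \ref{thm:main} from a statement about any excess of order $O(1/x)$.

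\begin{proposition}\label{prop:1x}
Let $b<\infty$ and let \eqref{eq:V} hold with $\hv(x)-v_c=O(1/x)$. For $x\ge1$ put
\begin{eqnarray*}
W(x) &:=& \exp\Bigl\{2\E\tau\int_1^x\frac{v(y)-v_c}{b(y)}dy\Bigr\},\\
\Psi_0(x) &:=& \int_x^\infty\frac{1}{W(y)}\Bigl(1+\int_1^yW(z)\F(z)dz\Bigr)dy.
\end{eqnarray*}
If $\Psi_0(1)=\infty$, then $\psi\equiv1$. Otherwise $\psi(x)\sim C\Psi_0(x)$ for
some $C\in(0,\infty)$, and $C=2/b$ if $\int_1^\infty W(z)\F(z)dz=\infty$.
\end{proposition}

\begin{proof}
We first show that $e^{Q}/W$ has a finite positive limit. The function
$r(s):=\int_0^s(e^{\min(t,1)}-1)dt$ satisfies, for all $s\in\R$,
$$
|r'(s)|\le2\min(|s|,1),\qquad |r(s)-s^2/2|\le|s|^3.
$$
Write $u=\hv(x)-v_c$ and $q=q(x)$; both are $O(1/x)$ by \eqref{eq:beta}.
The equation defining $q$ reads
$$
u\E\tau\ =\ \E r(q(X-u\tau))/q.
$$
Here $|r(q(X-u\tau))-r(qX)|/q\le2qu\tau(|X|+u\tau)$, which has mean $O(1/x^2)$.
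Further,
$$
\Bigl|\frac{\E r(qX)}{q}-\frac{qb(x)}{2}\Bigr|\ \le\
\frac{C}{x^2}\E\{|X|^3;\ |X|\le x\}+C\E\{|X|;\ |X|>x\}.
$$
By Fubini's theorem, each of the two terms on the right has integral $C\E X^2$ over
$(0,\infty)$. As $b(x)\ge b(1)>0$, we conclude from \eqref{eq:V} that
$q(x)-2(v(x)-v_c)\E\tau/b(x)$ is integrable at infinity, so $e^Q/W$ converges
as stated. Hence the ratio of the integrands in $\Psi$ and $\Psi_0$ has a finite
positive limit, which is $1$ if $H(\infty)=\infty$.

In view of Theorem \ref{thm:general}, it remains to check that $\Psi(0)<\infty$
implies \eqref{eq:S}. Let $xq(x)\le m$ for all $x>0$. Then
$e^{Q(y+u)-Q(y)}\le(1+u/y)^m$, so the integrand in $\Gamma(y,z)$ vanishes unless
$u>(e^{1/m}-1)y$. For such $u$,
$$
e^{Q(y+u)}\ \le\ (1+y/u)^me^{Q(u)}\ \le\ Ce^{Q(u)}.
$$
Therefore $\Gamma(y,z)\le Ce^{-Q(y)}H(z)$ and $\sigma(A)\le C\Psi(A)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
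Take $\hv(x)=v_c+\theta/x$ for large $x$. By \eqref{eq:1x},
$W(x)\sim Cx^{\rho+1}\ell(x)$. Karamata's theorem gives
$\int_x^\infty dy/W(y)\sim x/(\rho W(x))$. As in \eqref{eq:Psi}, it follows that
$$
\Psi_0(x)\ \sim\ \frac{x}{\rho W(x)}\Bigl(1+\int_1^xW(y)\F(y)dy\Bigr)
+\frac1\rho\int_x^\infty y\F(y)dy,
$$
which is finite because $\E\xi^2<\infty$. In case (i) the last integral is at most
$$
\frac{1}{x^\rho\ell(x)}\int_x^\infty y^{\rho+1}\ell(y)\F(y)dy
\ =\ o\Bigl(\frac{1}{x^\rho\ell(x)}\Bigr).
$$
In case (ii) the summand $1$ is negligible. Now apply Proposition \ref{prop:1x}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In the first case $\ell$ is bounded and part (i) of the theorem applies.
For the other two cases put $G(x):=\int_x^\infty y\F(y)dy$ and
$$
Z(x)\ :=\ \frac{1}{\ell(x)}\int_1^xy^{\rho+1}\ell(y)\F(y)dy+x^\rho G(x).
$$
In the second case $\ell(x)\to\infty$, and $Z(x)\to0$ by dominated convergence.
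So $x^\rho\psi(x)\to0$ whichever part of the theorem applies.

In the third case part (ii) applies, and we need $Z(x)\to\infty$.
This is clear if $\ell$ is bounded, so let $\ell(x)\to\infty$. Integration by parts gives
$$
\ell(x)Z(x)\ =\ G(1)+\int_1^xG(y)d(y^\rho\ell(y))
\ \ge\ \rho\int_1^xy^{\rho-1}\ell(y)G(y)dy.
$$
Since $b-b(y)\le2G(y)+\E(v_c^2\tau^2-y^2)^+$, we have
$\ell'(y)/\ell(y)\le CG(y)/y+p(y)$, where $p\ge0$ is integrable by the condition on
$\tau$. Hence, for $x>A>1$,
$$
\ell(x)\ \le\ \ell(A)+CA^{-\rho}\ell(x)Z(x)+\ell(x)\int_A^\infty p(y)dy.
$$
Dividing by $\ell(x)$ we get $\liminf Z(x)\ge A^\rho/(2C)$ for all large $A$.
\end{proof}

\begin{remark}
Let \eqref{eq:1x} hold with $\theta>0$ and $b<\infty$. By Proposition \ref{prop:1x},
ruin is certain if $\rho<0$. In the boundary case $\rho=0$ it is certain if and only if
$$
\int_1^\infty\frac{1}{y\ell(y)}\Bigl(1+\int_1^yz\ell(z)\F(z)dz\Bigr)dy\ =\ \infty.
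$$
This holds whenever $\ell$ is bounded. It fails, for instance, if $\xi$ is exponential
and $\tau$ is so heavy that $(1-b(y)/b)\log y$ has a limit greater than $1$.
\end{remark}

\section{Premium rate exceeding the critical one by $\theta/x^\alpha$}
\label{sec:alpha}

We now assume that $b<\infty$, that \eqref{eq:V} holds, and that
\begin{equation}\label{eq:RV}
\hv(x)-v_c\mbox{ is regularly varying with index }-\alpha,\quad\alpha\in(0,1).
\end{equation}
By \eqref{eq:beta}, $q$ is regularly varying with the same index.
Lemma \ref{l:RV}(i) gives
\begin{eqnarray}\label{eq:U}
U(x)e^{Q(x)} &\sim& \frac{1}{q(x)}\ \sim\ \frac{b}{2(\hv(x)-v_c)\E\tau}\ =\ o(x).
\end{eqnarray}
In particular, $\Psi(0)<\infty$ by \eqref{eq:Psi}.

\begin{theorem}\label{thm:alpha}
Assume \eqref{eq:V}, \eqref{eq:RV} and $b<\infty$. Then $q(x)e^{Q(x)}\psi(x)$ has
a limit in $(0,\infty]$ as $x\to\infty$. The limit is finite if and only if
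$\int_0^\infty e^{Q(y)}\F(y)dy<\infty$.
\end{theorem}

\begin{proof}
If $H(\infty)=\infty$, then $\Psi/U\ge H\to\infty$, so the limit is infinite by
Theorem \ref{thm:general}(ii) and \eqref{eq:U}.

Since $Q(y+u)-Q(y)\le uq(y)$, we always have
\begin{eqnarray}\label{eq:Gamma}
\Gamma(y,z) &\le& \int_0^{(z-y)^+}e^{Q(y+u)-Q(y)}\I\{uq(y)>1\}\F(u)du.
\end{eqnarray}
By Lemma \ref{l:RV}(iii), it follows that
\begin{eqnarray}\label{eq:sigma0}
\sigma_0(A)\ :=\ \sup_{z\ge0}\frac{1}{H(z)}\int_A^\infty\Gamma(y,z)dy &\to& 0
\quad\mbox{as }A\to\infty.
\end{eqnarray}
If $H(\infty)<\infty$, this implies \eqref{eq:S}, and $\Psi\sim H(\infty)U$.
So Theorem \ref{thm:general}(iii) and \eqref{eq:U} give a finite positive limit.
\end{proof}

For a pure power the exponent can be expanded. Let $\gamma:=\min\{k:k\alpha>1\}$.

\begin{corollary}\label{cor:alpha}
Let $\int_1^\infty|v(z)-v_c-\theta/z^\alpha|dz<\infty$ for some $\theta>0$ and
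$\alpha\in(0,1)$, and let $\E\tau^{\gamma+1}$ and $\E\xi^{\gamma+1}$ be finite.
There are constants $r_1=2\theta\E\tau/b$, $r_2,\ldots,r_{\gamma-1}$ such that, with
$$
Q_0(x)\ :=\ \sum_{j=1}^{\gamma-1}r_j\int_1^xy^{-\alpha j}dy,
$$
the relation $\psi(x)\sim Cx^\alpha e^{-Q_0(x)}$ holds for some $C\in(0,\infty)$
if and only if $\int_1^\infty e^{Q_0(y)}\F(y)dy<\infty$.
\end{corollary}

Two-sided bounds of this form are proved in \cite[Section 5]{DGKW} under the same
condition on $\tau$ and the condition $\E e^{r\xi^{1-\alpha}}<\infty$ for some
$r>r_1/(1-\alpha)$. The latter implies convergence of our integral, since
$Q_0(y)\sim r_1y^{1-\alpha}/(1-\alpha)$.

\begin{proof}
For all real $s$ we have $|e^{\min(s,1)}-\sum_{j<\gamma}s^j/j!|\le C|s|^\gamma$.
Hence, uniformly for $c\in[v_c,c_*]$,
$$
\Phi(\beta,c)\ =\ \sum_{j=1}^\gamma\frac{\beta^{j-1}}{j!}\E(\xi-c\tau)^j+O(\beta^\gamma).
$$
The sum is a polynomial in $(\beta,c)$ which vanishes at $(0,v_c)$, and its
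$\beta$-derivative there is $b/2>0$. By the implicit function theorem it has a root
which is analytic in $c$ near $v_c$. By the mean value theorem and \eqref{eq:beta},
$\beta(c)$ differs from that root by $O((c-v_c)^\gamma)$.
Taking $\hv(x)=v_c+\theta/x^\alpha$ for large $x$, we get
$q(x)=\sum_{j=1}^{\gamma-1}r_jx^{-\alpha j}+O(x^{-\alpha\gamma})$.
So $Q-Q_0$ has a finite limit, and Theorem \ref{thm:alpha} applies.
\end{proof}

\section{Claims and inter-claim times with heavy tails}
\label{sec:heavy}

For the excess $\theta/x$, heavy-tailed claims are already covered by
Theorem \ref{thm:main}. For example, if $\F$ is regularly varying with index $-2-\eta$,
$0<\eta<\rho$, then \eqref{eq:main} and Karamata's theorem give
\begin{eqnarray*}
\psi(x) &\sim& \frac{2}{b\rho}\Bigl(\frac{1}{\rho-\eta}+\frac1\eta\Bigr)x^2\F(x)
\ =\ \frac{2x^2\F(x)}{b\eta(\rho-\eta)}.
\end{eqnarray*}
This identifies the constant in the bounds of \cite[Section 6]{DGKW}, and only
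$\E\tau^2<\infty$ is required of $\tau$. On the boundary, if
$\F(x)\sim cx^{-2-\rho}$ and $\E\tau^2\log(1+\tau)<\infty$, then
$\psi(x)\sim 2c(b\rho)^{-1}x^{-\rho}\log x$.

For slower rates of convergence we have the following analogue of \eqref{eq:EV}.

\begin{theorem}\label{thm:heavy}
Assume \eqref{eq:V}, \eqref{eq:RV}, $b<\infty$ and $\int_0^\infty e^{Q(y)}\F(y)dy=\infty$.
Let one of the following two inequalities hold for all $x>0$:
\begin{eqnarray}
\F(x/2) &\le& C\F(x);\label{eq:D}\\
\int_0^{x/2}s^p\F(s)\F(x-s)ds &\le& C\F(x),\quad\mbox{where }p>1/\alpha.\label{eq:conv}
\end{eqnarray}
Then, as $x\to\infty$,
\begin{eqnarray}\label{eq:heavy}
\psi(x) &\sim& \frac{1}{\E\tau}\biggl(\frac{e^{-Q(x)}}{\hv(x)-v_c}
\int_0^xe^{Q(y)}\F(y)dy+\int_x^\infty\frac{\F(y)}{\hv(y)-v_c}dy\biggr).
\end{eqnarray}
Under \eqref{eq:D} the first term in the parentheses is negligible.
\end{theorem}

Regularly varying tails satisfy \eqref{eq:D}. Lognormal tails and Weibull tails with
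shape parameter in $(0,1)$ satisfy \eqref{eq:conv} for every $p>0$.

\begin{proof}
By \eqref{eq:Psi} and \eqref{eq:U}, the right hand side of \eqref{eq:heavy} is
equivalent to $2\Psi(x)/b$. So, for \eqref{eq:heavy}, we only have to check \eqref{eq:S}.

Assume \eqref{eq:conv}. Fix $p'\in(1/\alpha,p)$ and $t_0\ge1$, and let $A$ be so large
that $1/q(A)\ge t_0$. We use the inequality
$$
H(y)\ \le\ H(t_0)+\int_{t_0}^\infty e^{Q(t)}\F(t)\I\{t\le y\}dt.
$$
Its first term contributes at most $H(t_0)\sigma_0(A)$ to $\sigma(A)$.
By \eqref{eq:Gamma} and Lemma \ref{l:RV}(ii), the contribution of the second term to
$\int_A^\infty H(y)\Gamma(y,z)dy$ is at most
\begin{eqnarray*}
\lefteqn{\iint_{t,u\ge t_0,\ t+u\le z}e^{Q(t)}\F(t)\F(u)\Lambda(t,u)\,dt\,du}\\
&\le& C\int_0^ze^{Q(x)}\int_0^{x/2}s^{p'}\F(s)\F(x-s)\I\{s\ge t_0\}ds\,dx
\ \le\ Ct_0^{p'-p}H(z).
\end{eqnarray*}
In view of \eqref{eq:sigma0}, we get \eqref{eq:S} by letting $A\to\infty$ and then
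$t_0\to\infty$.

Assume \eqref{eq:D}. Iterating it, we find an $m>0$ such that $\F(t)\le C(y/t)^m\F(y)$
for $0<t\le y$. Choose $t_0$ such that $sq(s)\ge2m$ for $s\ge t_0$. Then
$$
Q(y)-Q(t)\ \ge\ m\log(y/t)+q(y)(y-t)/2,\quad t_0\le t\le y.
$$
Therefore, for $y\ge t_0$,
\begin{eqnarray}\label{eq:fD}
e^{-Q(y)}H(y) &\le& Cy^{-m}+C\F(y)\int_{t_0}^ye^{-q(y)(y-t)/2}dt
\ \le\ C\frac{\F(y)}{q(y)}.
\end{eqnarray}
By \eqref{eq:Gamma}, for $z\ge A\ge t_0$ the integral $\int_A^\infty H(y)\Gamma(y,z)dy$
does not exceed
$$
\int_A^ze^{Q(x)}\int_A^xe^{-Q(y)}H(y)\F(x-y)\I\{(x-y)q(y)>1\}dy\,dx.
$$
The part of the inner integral with $y\le x/2$ is at most $C\F(x)\Psi(A)$.
If $y>x/2$ and the indicator is not zero, then $x-y>1/q(A)$ and, by \eqref{eq:fD},
$e^{-Q(y)}H(y)\le C\F(x)(x-y)$. Consequently,
$$
\sigma(A)\ \le\ C\Psi(A)+C\int_{1/q(A)}^\infty u\F(u)du\ \to\ 0.
$$
Finally, the first term in \eqref{eq:heavy} is $O(\F(x)/q^2(x))$ by \eqref{eq:fD}.
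The second is at least a constant multiple of $x\F(2x)/q(x)$. Since $xq(x)\to\infty$,
the last statement follows from \eqref{eq:D}.
\end{proof}

\begin{remark}
In contrast to Theorem \ref{thm:main}, some regularity of $\F$ is needed here.
Let $a_n=2^{10^n}$ and $\P\{\xi=a_n\}=a_n^{-3}$, $n\ge1$, with the remaining mass
at $1$. Then $\E\xi^2<\infty$ and $H(\infty)=\infty$. Put $x_n=3a_n/2$.
Considering the event that the first two claims equal $a_n$, we see that
$\psi(x_n)\ge(1+o(1))a_n^{-6}$. On the other hand, by \eqref{eq:Psi} and \eqref{eq:U},
$$
\Psi(x_n)\ \le\ Cx_ne^{Q(a_n)-Q(x_n)}+C\int_{a_n}^\infty y\F(y)dy\ =\ O(a_n^{-10}).
$$
So \eqref{eq:heavy} fails.
\end{remark}

It remains to show that the condition $b<\infty$ in Section \ref{sec:1x} is no
restriction. The next theorem applies, in particular, to all premium rates
considered in \eqref{eq:DGKW}, whatever the value of $\theta$.

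\begin{theorem}\label{thm:infinite}
Let $\limsup_{x\to\infty}x(v(x)-v_c)<\infty$. If $\E\xi^2=\infty$ or
$\E\tau^2=\infty$, then $\psi\equiv1$.
\end{theorem}

\begin{proof}
Choose $\theta>0$ such that $v(x)\le v_c+\theta/x$ for $x\ge a$. For these $x$,
$$
V_x(\tau)-\xi\ \le\ x+Y_x,\quad\mbox{where }Y_x:=-X+\theta\tau/x.
$$

Let $\E\xi^2=\infty$. Suppose that $\psi\not\equiv1$, and let $\pi$ correspond to
$\psi$ by \eqref{eq:pi}. By monotonicity, $\psi(x)\ge\E\psi(x+Y_x)$ for $x\ge a$, so
\begin{eqnarray}\label{eq:d}
\E\psi(x-X)-\psi(x) &\le& d(x)\ :=\ \E\pi[x-X,\ x-X+\theta\tau/x].
\end{eqnarray}
For $s>0$ and $c\ge0$, the set $\{x>0:0\le x(s-x)\le c\}$ lies in $(0,s]$ and has
length at most $4c/s$; for $s\le0$ it is empty. Taking $s=y+X$ and $c=\theta\tau$
and integrating with respect to $\pi(dy)$, we obtain
$$
\int_a^\infty dz\int_z^\infty d(x)dx\ \le\ \int_a^\infty xd(x)dx\ \le\ 4\theta\E\tau.
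$$
The integral of the left hand side of \eqref{eq:d} over $(z,\infty)$ converges
absolutely, because $\E|X|<\infty$, and equals
$$
\int\bigl(\E(y+X-z)^+-(y-z)^+\bigr)\pi(dy).
$$
The integrand is non-negative by Jensen's inequality. For every $y$, its integral over
$z>\max(a,y)$ is infinite, since $\E(X^+)^2=\infty$. This is a contradiction.

Now let $\E\xi^2<\infty$ and $\E\tau^2=\infty$. For all real $s$,
$$
\sqrt{(1+s)^+}\ \le\ 1+\frac s2+s^2\I\{s<0\}-\frac{s^2}{32}\I\{0\le s\le1\}.
$$
With $s=Y_x/x$ this gives, for $x\ge a$,
$$
\E_x\sqrt{R_1^+}-\sqrt x\ \le\ x^{-3/2}\Bigl(\frac{\theta\E\tau}{2}+\E\xi^2
-\frac{1}{32}\E\{Y_x^2;\ 0\le Y_x\le x\}\Bigr).
$$
The last expectation tends to infinity by Fatou's lemma. So, for some $x_0\ge a$,
the sequence $\sqrt{R_n^+}$, stopped when the chain enters $(-\infty,x_0]$, is a
non-negative supermartingale and converges a.s. Before the entrance,
$R_n-R_{n-1}\ge v_c\tau_n/2-\xi_n$, and the right hand side exceeds $1$ infinitely
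often. Hence the entrance time is a.s.\ finite. Thus $\inf\psi\ge\psi(x_0)>0$,
and $\psi\equiv1$ by Lemma \ref{l:mon}.
\end{proof}

\section{Appendix}
\label{sec:appendix}

\begin{lemma}\label{l:tele}
Let $f:\R\to[0,c]$ be monotone and let $s\le t$. Then
$$
\|f(\cdot+t)-f(\cdot+s)\|\ \le\ c(t-s+2).
$$
\end{lemma}

\begin{proof}
Put $j=\lceil t-s+1\rceil$. For $y\in[n,n+1]$,
$$
|f(y+t)-f(y+s)|\ \le\ |f(n+j+s)-f(n+s)|.
$$
The sum over $n$ splits into $j\le t-s+2$ telescoping sums, each at most $c$.
\end{proof}

\begin{lemma}\label{l:RV}
Let $q>0$ be bounded and non-increasing on $[0,\infty)$ and regularly varying with index
$-\alpha$, $\alpha\in(0,1)$. Put $Q(x)=\int_0^xq(y)dy$ and
$$
\Lambda(t,u)\ :=\ \int_t^\infty e^{Q(y+u)-Q(y)}\I\{uq(y)>1\}dy,\quad t,u\ge0.
$$
\begin{itemize}
\item[(i)] For every $c>0$,
$\int_x^\infty e^{-cQ(y)}dy\sim e^{-cQ(x)}/(cq(x))$ as $x\to\infty$.
\item[(ii)] For every $p>1/\alpha$ there is a $C$ such that, for all $t,u\ge0$,
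$$
\Lambda(t,u)\ \le\ C(1+\min(t,u))^pe^{Q(t+u)-Q(t)}.
$$
\item[(iii)] $\sup_{u\ge0}\Lambda(A,u)e^{-Q(u)}\to0$ as $A\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By Karamata's theorem, $xq(x)/Q(x)\to1-\alpha$. Hence $(x/Q(x))'\to0$ and
$$
-\bigl(xe^{-cQ(x)}/Q(x)\bigr)'\ \sim\ c(1-\alpha)e^{-cQ(x)},
$$
the derivatives being taken at the continuity points of $q$. Integration yields (i).

The function $f(y):=e^{Q(y+u)-Q(y)}$ is non-increasing, and $uq(y)>1$ implies
$y\le C(1+u)^p$. This proves (ii) for $u\le t$. Let $t<u$. There is a $c>0$ such that
$q(3y/2)\le(1-c)q(y)$ for all large $y$. For those of them with $y\le2u$ we have
$q(y+u)-q(y)\le-cq(y)$. Therefore,
$$
f(y)\ \le\ Cf(t)e^{-c(Q(y)-Q(t))},\quad t\le y\le2u.
$$
Using $f(y)\le f(2u)$ for $y>2u$, we get
$$
\Lambda(t,u)\ \le\ Cf(t)\Bigl(\int_t^\infty e^{-c(Q(y)-Q(t))}dy
+(1+u)^pe^{-c(Q(2u)-Q(u))}\Bigr).
$$
The integral is at most $C(1+t)$ by (i). The second term is bounded, because
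$Q(2u)-Q(u)\ge uq(2u)$ grows faster than a positive power of $u$.
As $p>1$, this proves (ii).

Finally, $\Lambda(A,u)=0$ unless $u>1/q(A)$. For such $u$, the number $s:=\min(A,u)$
tends to infinity with $A$, uniformly in $u$. By (ii) and the monotonicity of $q$,
$$
\Lambda(A,u)e^{-Q(u)}\ \le\ C(1+s)^pe^{sq(s)-Q(s)}.
$$
Since $sq(s)-Q(s)\sim-\alpha Q(s)$, the right hand side tends to zero, which is (iii).
\end{proof}

\end{document}
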